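\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{rk}{Remark}
\newtheorem*{bsp}{Example}
\newtheorem*{notn}{Notation}

\newcommand{\f}{\mathbb{F}_p}
\newcommand{\Ess}{\operatorname{Ess}}
\newcommand{\rP}{\mathcal{P}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[Essential cohomology and Milnor operations]{Essential cohomology
and Milnor operations for elementary abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Altunbulak Aksu and Green proved that, at an odd prime, the essential
ideal of an elementary abelian $p$-group is the Steenrod closure of
the top exterior power, and that the M\`ui invariants are a basis for
it over the polynomial subalgebra. We obtain both results from one
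short argument, using a change of variables which turns the Milnor
operations into partial derivatives.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}
\noindent
For a finite $p$-group $G$, write $\Ess(G)$ for the ideal of those
classes in $H^*(G,\f)$ which vanish on all proper subgroups. Such
classes are called \emph{essential}. They are the obstruction to
detecting cohomology on smaller groups, and they appear in the study
of depth~\cite{Carlson:Depth} and of groups in which every element of
order~$p$ is central~\cite{AdKa}. Quillen's work~\cite{Quillen} shows
that they are nilpotent except when $G$ is elementary abelian. This
note is about the exceptional case.

From now on $p$ is an odd prime and $V$ is elementary abelian of order
$p^n$, with $n \geq 1$. Choose a basis $a_1,\ldots,a_n$ of
$V^* = H^1(V,\f)$, and let $x_i = \beta(a_i)$ be the Bockstein of~$a_i$.
Then
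\[
H^*(V,\f) = S \otimes_{\f} \Lambda(V^*) \, , \qquad \text{where }
S = \f[x_1,\ldots,x_n] \, ,
\]
and $\Lambda^n(V^*)$ is spanned by $\omega = a_1 \cdots a_n$.
We give a new proof of the two main results of Altunbulak Aksu and
Green \cite[Theorems 1.1 and~1.2]{AG}.

\begin{theorem}
\label{thm:Steenrod}
$\Ess(V)$ is the Steenrod closure of~$\omega$: it is the least ideal
of $H^*(V,\f)$ that contains $\omega$ and is stable under all Steenrod
operations.
\end{theorem}

\noindent
The second result settles, for these groups, a freeness question of
Carlson \cite[Question~5.4]{Carlson:Problems}. For other groups
see~\cite{Green}.

\begin{theorem}
\label{thm:free}
The $2^n$ M\`ui invariants $M_J$ of Definition~\ref{defn:Mui} form a
basis of $\Ess(V)$ as an $S$-module.
\end{theorem}

\noindent
The only earlier proof known to us is that of~\cite{AG}. It obtains
Theorem~\ref{thm:free} by determining the square of $\Ess(V)$ and the
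joint annihilators of the M\`ui invariants. It then calculates
Bocksteins and reduced powers of these invariants with the help of the
Adem relations, and reaches Theorem~\ref{thm:Steenrod} by a double
induction. None of these steps is needed here. Instead we use the
Milnor operations twice: they produce the $M_J$ from~$\omega$, and
they read off the coefficients of any class with respect to the~$M_J$.

The closest earlier work in method is that of Kameko and
Mimura~\cite{KM} on rings of invariants. They identify the M\`ui
invariants with the images of $\omega$ under products of Milnor
operations. They also show that these images are a basis over the
fraction field of~$S$, and extract coefficients by applying the
complementary operations \cite[\S3]{KM}. What we add is the observation
that for an essential class this extraction leaves no denominators,
simply because the Milnor operations preserve $\Ess(V)$. The general
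plan of finding a basis over the fraction field and then removing
denominators by divisibility is familiar from Saito's
criterion~\cite{Saito}; Hartmann and Shepler~\cite{HS} apply it to
modular invariant forms. No result of these papers, or of~\cite{AG},
is assumed below.

\medskip
\paragraph{Structure of the paper}
Two classical facts are proved in \S\ref{section:elab}. The change of
variables is made in \S\ref{section:Mui}, and both theorems are
deduced from it in \S\ref{section:proof}.

\section{Elementary abelian $p$-groups and Milnor operations}
\label{section:elab}

\begin{notn}
As in~\cite{AG}, put $N_r = S \otimes \Lambda^r(V^*)$, so that
$N_0 = S$. Restriction to a subgroup $W$ is induced on both tensor
factors by $V^* \rightarrow W^*$. Hence $\Ess(V)$ is the direct sum of
the $\Ess(V) \cap N_r$.

Let $C$ be the $n \times n$ matrix whose rows, numbered
$s = 0,\ldots,n-1$, are
\[
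C_s = \bigl(x_1^{p^s}, \ldots, x_n^{p^s}\bigr) \, ,
\]
and put $L = \det C$.
\end{notn}

\noindent
The first lemma amounts to Moore's factorization of this
determinant~\cite{Moore}; compare \cite[\S2]{AG}.

\begin{lemma}
\label{lemma:L}
$L \neq 0$, and $\Ess(V) \cap S = LS$.
\end{lemma}

\begin{proof}
The $n!$ monomials in the expansion of $\det C$ are distinct. So $L$
is nonzero, of polynomial degree $d = 1 + p + \cdots + p^{n-1}$.

Let $x = \sum c_i x_i$ be a nonzero linear form. On~$S$, restriction
to the maximal subgroup $\ker(\sum c_i a_i)$ has kernel~$xS$, and all
maximal subgroups arise in this way. Up to scalars there are $d$
nonzero linear forms. By unique factorization their product $\Pi$
generates $\Ess(V) \cap S$. Now each $x$ divides~$L$, because the
equations $\sum c_i x_i^{p^s} = x^{p^s}$ make the columns of $C$
dependent modulo~$x$. So $\Pi$ divides~$L$, and as the degrees agree
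the quotient is a nonzero scalar.
\end{proof}

\noindent
By a \emph{derivation} we mean an additive map $Q$ with
$Q(uv) = Q(u)v + (-1)^{\abs{u}} u\,Q(v)$. Since $H^*(V,\f)$ is the
exterior algebra over $S$ on the~$a_i$, for each $s \geq 0$ there is a
unique $S$-linear derivation $Q_s$ such that
\[
Q_s(a_i) = x_i^{p^s} \qquad (1 \leq i \leq n) \, .
\]
It kills $S$, maps $N_r$ to $N_{r-1}$, and raises cohomological degree
by $2p^s-1$. These are the operations of Milnor~\cite{Milnor}, so the
next lemma is standard. We include a proof for completeness.

\begin{lemma}
\label{lemma:Q}
Each $Q_s$ is given by the action of an element of the Steenrod
algebra.
\end{lemma}

\begin{proof}
We have $Q_0 = \beta$, as these derivations agree on the $a_i$ and
the~$x_i$. The total reduced power $\rP = \sum_m \rP^m$ is the ring
endomorphism with $\rP(a_i) = a_i$ and $\rP(x_i) = x_i + x_i^p$. The
two maps $\rP Q_s$ and $(Q_s + Q_{s+1})\rP$ both obey the rule
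\[
D(uv) = D(u)\rP(v) + (-1)^{\abs{u}} \rP(u) D(v) \, ,
\]
both kill~$x_i$, and both send $a_i$ to $x_i^{p^s} + x_i^{p^{s+1}}$.
So they are equal. Their components of degree $2p^{s+1}-1$ give
$Q_{s+1} = \rP^{p^s} Q_s - Q_s \rP^{p^s}$, and the lemma follows.
\end{proof}

\section{The M\`ui invariants}
\label{section:Mui}
\noindent
Let $K$ be the fraction field of~$S$. We view $H^*(V,\f)$ as a subring
of $K \otimes \Lambda(V^*)$, and extend the $Q_s$ to $K$-linear
derivations of this algebra. The letters $I,J$ denote subsets of
$\{0,\ldots,n-1\}$, and $J^c$ is the complement of~$J$.

\begin{definition}
\label{defn:Mui}
For $0 \leq s \leq n-1$, let $M_s \in N_1$ be the determinant with rows
\[
(a_1,\ldots,a_n), \; C_0, \ldots, C_{s-1}, \; C_{s+1}, \ldots, C_{n-1} \, .
\]
The \emph{M\`ui invariant}~\cite{Mui} attached to
$J = \{j_1 < \cdots < j_r\}$ is
\[
M_J = L^{1-r} M_{j_1} \cdots M_{j_r} \, .
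\]
In particular $M_\emptyset = L$.
\end{definition}

\noindent
This is the definition used in~\cite{AG}, where $M_s$ is called
$M_{n,s+1}$. For now $M_J$ is only an element of
$K \otimes \Lambda(V^*)$; that it lies in $H^*(V,\f)$ will come out of
the proof in \S\ref{section:proof}.

As $C$ is invertible over~$K$, the equations
\begin{equation}
\label{eqn:change}
a_i = \sum_{s=0}^{n-1} x_i^{p^s} e_s \qquad (1 \leq i \leq n)
\end{equation}
determine a $K$-basis $e_0,\ldots,e_{n-1}$ of
$K \otimes \Lambda^1(V^*)$. So the products
$e_J = e_{j_1} \cdots e_{j_r}$ with $\abs{J} = r$ are a $K$-basis of
$K \otimes \Lambda^r(V^*)$.

\begin{lemma}
\label{lemma:e}
In these variables:
\begin{enumerate}
\item \label{enum:omega}
$\omega = L\, e_0 \cdots e_{n-1}$.
\item \label{enum:Mui}
$M_J = \pm L\, e_J$.
\item \label{enum:partial}
$Q_s = \partial/\partial e_s$ for $0 \leq s \leq n-1$. That is,
$Q_s(e_t) = \delta_{st}$.
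\end{enumerate}
\end{lemma}

\begin{proof}
First part: Multiply together the $n$ equations~\eqref{eqn:change}.

Second part: By Eqn~\eqref{eqn:change}, the top row of the determinant
$M_s$ is $\sum_t e_t C_t$. Each term with $t \neq s$ gives a repeated
row, so $M_s = (-1)^s L\, e_s$. Now substitute in the definition
of~$M_J$.

Third part: By Eqn~\eqref{eqn:change}, the $K$-linear derivation
$\partial/\partial e_s$ sends $a_i$ to $x_i^{p^s}$, just as $Q_s$ does.
\end{proof}

\section{The essential ideal}
\label{section:proof}

\begin{proof}[Proof of Theorems \ref{thm:Steenrod} and~\ref{thm:free}]
Let $F$ be the $S$-span of the~$M_J$. They are a basis of~$F$, since
the elements $L\,e_J$ are independent over~$K$. Let $\mathcal{C}$ be
the Steenrod closure of~$\omega$. It suffices to show that
\[
F \subseteq \mathcal{C} \subseteq \Ess(V) \subseteq F \, .
\]
For $J = \{j_1 < \cdots < j_r\}$ put $Q_J = Q_{j_r} \cdots Q_{j_1}$.
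This is a Steenrod operation by Lemma~\ref{lemma:Q}.

First inclusion: Lemma~\ref{lemma:e} gives
\begin{equation}
\label{eqn:QM}
Q_{J^c}(\omega) = L\, Q_{J^c}(e_0 \cdots e_{n-1}) = \pm L\, e_J
= \pm M_J \, .
\end{equation}
So each $M_J$ lies in the ideal~$\mathcal{C}$.

Second inclusion: $\omega$ is essential, because $\Lambda^n(W^*) = 0$
for every proper subgroup~$W$. Steenrod operations commute with
restriction, so they preserve the ideal $\Ess(V)$.

Third inclusion: Let $y \in \Ess(V) \cap N_r$, and write
$y = \sum_{\abs{J} = r} c_J e_J$ with $c_J \in K$. If
$\abs{I} = \abs{J}$ then $Q_J(e_I) = \delta_{IJ}$ by
Lemma~\ref{lemma:e}\,(\ref{enum:partial}). Therefore
\[
c_J = Q_J(y) \in \Ess(V) \cap N_0 = LS \, ,
\]
by Lemma~\ref{lemma:L}. Hence $y = \sum_J \pm (c_J/L)\, M_J$ lies
in~$F$.
\end{proof}

\begin{bsp}
For $n = 2$ the four basis elements in Eqn~\eqref{eqn:QM} are
\begin{xalignat*}{2}
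\omega & = a_1 a_2 \, , & Q_0(\omega) & = x_1 a_2 - x_2 a_1 \, , \\
Q_1(\omega) & = x_1^p a_2 - x_2^p a_1 \, , &
Q_1 Q_0(\omega) & = x_1 x_2^p - x_1^p x_2 \, .
\end{xalignat*}
\end{bsp}

\begin{rk}
The partial derivatives $Q_0,\ldots,Q_{n-1}$ anticommute and square to
zero. So by Eqn~\eqref{eqn:QM} the two theorems combine into one
statement: $\Ess(V)$ is the free module on the single generator
$\omega$ over $S \otimes \Lambda(Q_0,\ldots,Q_{n-1})$. The equality
$\Ess(V)^2 = L \cdot \Ess(V)$, a step in the proof in~\cite{AG}, is now
a consequence, since $L\,e_I \cdot L\,e_J$ is either zero or
$\pm L \cdot L\,e_{I \cup J}$.
\end{rk}

\end{document}
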